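# An elementary proof of critical well-posedness and scattering for generalized KdV

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the theorem of Kenig–Ponce–Vega and Farah–Pastor on global well-posedness and scattering for $u_t+u_{xxx}+\mu(u^{k+1})_x=0$, $k\ge4$, in the critical Sobolev space. The deepest tools are the Hausdorff–Young and one-dimensional Hardy–Littlewood–Sobolev inequalities. The proof needs no fractional Leibniz or chain rule, Airy maximal estimate, oscillatory integral bound, interpolation of analytic families, or Littlewood–Paley theory. The same contraction gives the local theory and the wave operator.

## 1. Introduction

Fix an integer $k\ge4$ and $\mu=\pm1$, and put $s=\frac12-\frac2k$. Write $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. Let $D^s$ and $U(t)$ be the multipliers in $x$ with symbols $|\xi|^s$ and $e^{it\xi^3}$, and let $\|f\|_{\dot H^s}=\|D^sf\|_2$. We write $Uf$ for $(x,t)\mapsto U(t)f(x)$, and use the spaces
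$$S=L^{5k/4}_xL^{5k/2}_t,\qquad W=L^5_xL^{10}_t,\qquad N=L^1_xL^2_t .$$
The notation $S(I)$, $W(I)$ restricts time to an interval $I$.

Let $t_0$ be a point or an endpoint of $I$, possibly $\pm\infty$. We solve
$$u=Uf-\mu\,\Gamma(u^{k+1}),\qquad \Gamma F(t)=U(t)\int_{t_0}^tU(-t')\,\partial_xF(t')\,dt'. \tag{1}$$
The integral is taken in tempered distributions, as an improper integral if $t_0$ is infinite. For $t_0=0$ this is the generalized KdV equation with $u(0)=f$.

**Theorem.** *There are $c\ge1$ and $\varepsilon>0$, depending only on $k$, with the following property. Let $K>0$ and*
$$0<\delta\le\delta(K):=\min\{K,(\varepsilon/K)^{1/(k-1)}\}.$$
*Suppose that $\|f\|_{\dot H^s}\le K$ and $\|Uf\|_{S(I)}\le\delta$. Then:*

1. *Equation (1) has a solution $u\in C(I;\dot H^s)$ with*
$$\|u\|_{S(I)}\le2\delta,\qquad \|D^su\|_{W(I)}+\sup_{t\in I}\|u(t)\|_{\dot H^s}<2cK .$$
2. *There are $f_\pm\in\dot H^s$ such that $\|u(t)-U(t)f_\pm\|_{\dot H^s}\to0$ as $t$ tends to the right, respectively left, end of $I$.*
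3. *If $\tilde f$ satisfies the same hypotheses and has solution $\tilde u$, then each norm in part 1 of $u-\tilde u$ is at most $2c\|f-\tilde f\|_{\dot H^s}$.*
4. *The solution is unique among all $v\in S(I)$ with $D^sv\in W(I)$, whatever their size.*

The case $I=\mathbb R$, $t_0=0$ contains the main theorem of Farah and Pastor [FP, Theorem 1.2], with the same hypotheses and norms. Section 5 deduces their local theorem and wave operator.

### Previous proofs

Kenig, Ponce and Vega [KPV] proved local and small-data global well-posedness in $\dot H^s$. For $k>4$ their solution space involves fractional time derivatives. Farah and Pastor removed these by contracting in the norms $\|u\|_S$ and $\|D^su\|_W$. Their argument is short because it quotes two substantial groups of results.

- **Linear estimates.** These come from analytic interpolation between local smoothing, Strichartz estimates and sharp maximal estimates of Kenig–Ruiz type. The last two rest on oscillatory integral bounds.
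- **Fractional calculus in mixed norms.** They use the vector-valued chain and Leibniz rules [KPV, Theorems A.6, A.8, A.13], including the endpoint $L^1_xL^2_t$.

The most streamlined later proof I know is that of Campos, Linares and Santos [CLS], which also covers other dispersions. It avoids the endpoint Leibniz rule. It still uses the non-endpoint rule, the maximal estimate, interpolation, a mixed-norm multiplier theorem and the Christ–Kiselev lemma.

Other approaches treat different data. Molinet and Ribaud [MR1] work in Besov spaces. So does Strunk [Str], who uses Littlewood–Paley theory, $U^p$ and $V^p$ spaces, and bilinear estimates. Masaki and Segata [MS] work in Fourier–Lebesgue spaces, again using the maximal estimate, interpolation and a fractional chain rule.

### What is new

The contribution is a proof that dispenses with both groups of results above.

- **A direct linear estimate.** We prove the $L^5_xL^{10}_t$ bound by applying Hausdorff–Young to $D_t^{1/5}|Uf|^2$. The weight from the time derivative combines with the Jacobian to leave exactly a Hardy–Littlewood–Sobolev kernel.
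- **No fractional derivative of a product.** We measure regularity by finite differences, with the integral over the increment placed *outside* the space-time norm. The nonlinear estimate is then Hölder's inequality. No comparison between this norm and $\|D^su\|_W$ is needed, because the Duhamel estimate passes through $L^2_x$, where the two ways of measuring regularity agree by Plancherel.

The underlying devices are classical. Squaring and applying Hausdorff–Young goes back to Fefferman and Stein [F]. It is used for the diagonal Airy estimates in [MS], where the mixed-norm estimates are then obtained by interpolation. Sobolev embedding as a route to $S$ appears in [KPV]. Difference norms are standard for the nonlinear Schrödinger equation [CW]. Lemma 3 is a Christ–Kiselev argument [CK], adapted to reversed norms in [MR2, BP]. We prove it in full, in the step-function form familiar from [KT].

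### Tools

Besides the inequalities of Hölder and Minkowski and Plancherel's theorem, we use two textbook facts. Implicit constants depend only on $k$.

**Hausdorff–Young.** For $1\le p\le2$, $\|\hat g\|_{p'}\lesssim\|g\|_p$ on $\mathbb R$ and on $\mathbb R^2$.

**Hardy–Littlewood–Sobolev (HLS)** [Ste, Chapter V, §1]. For $0<\gamma<1$, let $R_\gamma=c_\gamma|\cdot|^{\gamma-1}$ be the kernel of $D^{-\gamma}$ on $\mathbb R$. If $1<p<q<\infty$ and $\frac1q=\frac1p-\gamma$, then $\|R_\gamma*g\|_q\lesssim\|g\|_p$. In particular, Sobolev's inequality $\|g\|_q\lesssim\|D^\gamma g\|_p$ holds for Schwartz functions $g$.

## 2. Free solutions

**Lemma 1.** $\|Uf\|_W\lesssim\|f\|_2$ *and* $\|Uf\|_S\lesssim\|f\|_{\dot H^s}$.

*Proof.* By density, splitting into positive and negative frequencies, and complex conjugation, we may assume that $\phi=\hat f\in C_c^\infty(0,\infty)$. Then $w=Uf$ is Schwartz in each variable separately, and
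$$|w|^2=\frac1{4\pi^2}\iint e^{i(x\sigma+t\tau)}\phi(\xi)\overline{\phi(\eta)}\,d\xi\,d\eta,\qquad \sigma=\xi-\eta,\quad \tau=\xi^3-\eta^3 .$$
Since $4\tau=\sigma^3+3\sigma(\xi+\eta)^2$, the map $(\xi,\eta)\mapsto(\sigma,\tau)$ is injective on $\{\xi,\eta>0,\ \xi\ne\eta\}$. Its Jacobian is $\mathcal J=3|\xi^2-\eta^2|$, and
$$|\tau|\le|\xi-\eta|(\xi+\eta)^2\le\frac{\mathcal J^2}{|\xi-\eta|}.$$
Apply Hausdorff–Young in the variables $(\sigma,\tau)$ and change back to $(\xi,\eta)$:
$$
\begin{aligned}
\big\|D_t^{1/5}|w|^2\big\|_{L^{5/2}_{x,t}}^{5/3}
&\lesssim\iint|\phi(\xi)\phi(\eta)|^{5/3}\,\frac{|\tau|^{1/3}}{\mathcal J^{2/3}}\,d\xi\,d\eta\\
&\le\iint\frac{|\phi(\xi)|^{5/3}|\phi(\eta)|^{5/3}}{|\xi-\eta|^{1/3}}\,d\xi\,d\eta
\lesssim\big\||\phi|^{5/3}\big\|_{6/5}^2=\|\phi\|_2^{10/3}.
\end{aligned}
$$
The last inequality is Hölder together with HLS from $L^{6/5}$ to $L^6$. Sobolev's inequality in $t$ now gives the first estimate:
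$$\|w\|_W^2=\big\||w|^2\big\|_{L^{5/2}_xL^5_t}\lesssim\big\|D_t^{1/5}|w|^2\big\|_{L^{5/2}_{x,t}}\lesssim\|f\|_2^2 .$$

If $k=4$, the two estimates coincide. If $k>4$, note that
$$\frac2{5k}=\frac1{10}-\frac s5,\qquad \frac4{5k}=\frac15-\frac{2s}5,\qquad D_t^{s/5}w=D^{3s/5}w=R_{2s/5}*_xUD^sf .$$
By Sobolev in $t$ and Minkowski,
$$\|w(x,\cdot)\|_{L^{5k/2}_t}\lesssim\|D_t^{s/5}w(x,\cdot)\|_{L^{10}_t}\le\big(R_{2s/5}*\|UD^sf\|_{L^{10}_t}\big)(x).$$
HLS in $x$ gives $\|w\|_S\lesssim\|UD^sf\|_W\lesssim\|D^sf\|_2$. ∎

## 3. Differences, products and the Duhamel term

For $s>0$, put $\Delta_hg(x)=g(x+h)-g(x)$ and $d\nu(h)=C_s|h|^{-1-2s}dh$. By scaling, we can choose $C_s$ so that
$$\int_{\mathbb R}|e^{ih\xi}-1|^2\,d\nu(h)=|\xi|^{2s}.$$
For $s=0$, let $\Delta_h$ be the identity and $\nu$ any probability measure. For $Y=L^2$, $W$ or $N$, define
$$[g]_Y=\Big(\int\|\Delta_hg\|_Y^2\,d\nu(h)\Big)^{1/2}.$$
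Whenever $\hat g$ is locally integrable, Plancherel gives
$$[g]_{L^2}=\|g\|_{\dot H^s}. \tag{2}$$
The operator $\Delta_h$ commutes with $U$ and $\Gamma$.

### Products

For $s>0$, $\Delta_h(u_0\cdots u_k)$ telescopes into $k+1$ products. In the $j$-th, $u_j$ is replaced by $\Delta_hu_j$ and the earlier factors are translated by $h$. Since $\frac15+k\cdot\frac4{5k}=1$ and $\frac1{10}+k\cdot\frac2{5k}=\frac12$, Hölder gives
$$\|\Delta_h(u_0\cdots u_k)\|_N\le\sum_{j=0}^k\|\Delta_hu_j\|_W\prod_{i\ne j}\|u_i\|_S . \tag{3}$$
For $s=0$, (3) is Hölder directly. Taking the $L^2(d\nu)$ norm,
$$[u_0\cdots u_k]_N\le\sum_{j=0}^k[u_j]_W\prod_{i\ne j}\|u_i\|_S . \tag{4}$$
This is the whole nonlinear estimate.

### The Duhamel term

Below, a forcing term $F$ always belongs to $L^1_{\rm loc}(\mathbb R_t;L^r_x)$ for some $r\in[1,2]$. This holds if $F\in N$, with $r=1$. By Hölder and Minkowski it also holds for a product of $k+1$ elements of $S$, with $r=\frac{5k}{4(k+1)}$. For a bounded interval $J$, the distribution
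$$A_JF=\int_JU(-t)\,\partial_xF(t)\,dt$$
then has the locally integrable Fourier transform $i\xi\int_Je^{-it\xi^3}\hat F(\xi,t)\,dt$, by Hausdorff–Young.

The next lemma is the dual smoothing estimate of [KPV], followed by its difference version.

**Lemma 2.** $\|A_JF\|_2\le\|1_JF\|_N$ *and* $\|A_JF\|_{\dot H^s}\le[1_JF]_N$.

*Proof.* For the first bound we may assume $1_JF\in N$. Put $g_x(\tau)=\int_Je^{-it\tau}F(x,t)\,dt$. By Fubini, the substitution $\tau=\xi^3$, and Plancherel,
$$\widehat{A_JF}(\xi)=i\int e^{-ix\xi}\,\xi g_x(\xi^3)\,dx,\qquad \int|\xi g_x(\xi^3)|^2d\xi=\frac{2\pi}3\|F(x,\cdot)\|_{L^2(J)}^2 .$$
Minkowski gives the first bound. For the second, apply the first to $\Delta_hF$ and use (2). ∎

We collect all the norms of interest in
$$\|u\|_Z=\|u\|_S+[u]_W+\|D^su\|_W+\sup_t\|u(t)\|_{\dot H^s}.$$

**Lemma 3.** *There is $c=c(k)\ge1$ such that, for every $t_0\in[-\infty,\infty]$,*
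$$\|Ug\|_W\le c\|g\|_2,\qquad \|\Gamma G\|_W\le c\|G\|_N, \tag{5}$$
$$\|Uf\|_Z\le c\|f\|_{\dot H^s},\qquad \|\Gamma F\|_Z\le c[F]_N . \tag{6}$$
*If $[F]_N<\infty$, then $a(t)=U(-t)\Gamma F(t)$ extends to a continuous map $[-\infty,\infty]\to\dot H^s$.*

*Proof.* Normalize $[F]_N=1$ and set $m(t)=[1_{(-\infty,t)}F]_N^2$. This function is nondecreasing. By dominated convergence it is continuous, with limits $0$ and $1$ at $-\infty$ and $+\infty$.

For disjoint time intervals $J,J'$, Minkowski gives
$$\|1_JG\|_N^2+\|1_{J'}G\|_N^2\le\|1_{J\cup J'}G\|_N^2 .$$
Apply this to $G=\Delta_hF$, integrate in $h$, and use Lemma 2. For $t'<t$ we obtain
$$\|A_{[t',t)}F\|_{\dot H^s}^2\le m(t)-m(t'). \tag{7}$$
Hence $a$ is well defined even if $t_0$ is infinite, is continuous on $[-\infty,\infty]$, and satisfies $\|a(t)\|_{\dot H^s}\le1$.

For $n\ge0$, the level sets of $\lfloor2^nm\rfloor$ divide $\mathbb R$ into at most $2^n+1$ intervals, and each of these partitions refines the previous one. Define a step function $a_n$ by freezing $a$ at one point of each interval, and put $a_{-1}=0$. By (7),
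$$\sup_t\|a(t)-a_n(t)\|_{\dot H^s}\le2^{-n/2}.$$
Thus $b_n=a_n-a_{n-1}$ is constant on each interval of the $n$-th partition, with values of norm at most $3\cdot2^{-n/2}$. Moreover, $\Gamma F(t)=\sum_{n\ge0}U(t)b_n(t)$ in $\dot H^s$, uniformly in $t$.

If functions $g_j$ have disjoint time supports, subadditivity of the square root gives
$$\Big\|\sum_jg_j\Big\|_{L^p_xL^{2p}_t}^p=\int\Big(\sum_j\|g_j(x,\cdot)\|_{2p}^{2p}\Big)^{1/2}dx\le\sum_j\|g_j\|_{L^p_xL^{2p}_t}^p .$$
Both $S$ and $W$ have this form with $p\ge5$. Applying Lemma 1 on each interval,
$$\|U(t)b_n(t)\|_S+\|D^sU(t)b_n(t)\|_W\lesssim2^{n/5}\,2^{-n/2}.$$
Summing over $n$ proves
$$\|\Gamma F\|_S+\|D^s\Gamma F\|_W+\sup_t\|\Gamma F(t)\|_{\dot H^s}\lesssim[F]_N .$$
The same norms of $Uf$ are $\lesssim\|f\|_{\dot H^s}$, by Lemma 1 and unitarity.

The case $k=4$ of these bounds gives (5). Finally, apply (5) to $g=\Delta_hf$ and $G=\Delta_hF$, and integrate in $h$. This gives $[Uf]_W\lesssim\|f\|_{\dot H^s}$ and $[\Gamma F]_W\lesssim[F]_N$, completing (6). ∎

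## 4. Proof of the theorem

All norms are now taken over $I$, and forcing terms are extended by zero. Take $c$ from Lemma 3 and put
$$\varepsilon=\frac1{2^{k+2}(k+1)^2c^2}.$$
The hypothesis on $\delta$ says that $\delta\le K$ and $K\delta^{k-1}\le\varepsilon$.

### Existence

Let
$$\|u\|_*=\max\Big\{\frac{\|u\|_S}{\delta},\frac{[u]_W}{cK}\Big\},\qquad B=\{u\in S:\|u\|_*\le2\}.$$
The ball $B$ is complete, by completeness of $S$ and Fatou's lemma. We have $\|u\|_*\le\|u\|_Z/\delta$. By (6) and the hypotheses, $\|Uf\|_*\le1$.

Put $\Phi u=Uf-\mu\Gamma(u^{k+1})$. By (4),
$$[u_0\cdots u_k]_N\le(k+1)\,cK\delta^k\prod_j\|u_j\|_* .$$
Write $u^{k+1}-v^{k+1}=\sum_{j=0}^k(u-v)u^jv^{k-j}$. For $u,v\in B$, (6) then gives
$$\|\Gamma(u^{k+1}-v^{k+1})\|_Z\le2^k(k+1)^2c^2K\delta^k\|u-v\|_*\le\frac\delta4\|u-v\|_* . \tag{8}$$
Hence $\|\Phi u-\Phi v\|_*\le\frac14\|u-v\|_*$. Taking $v=0$ in (8) gives $\|\Phi u-Uf\|_Z\le\delta/2$, so $\|\Phi u\|_*\le\frac32$.

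Thus $\Phi$ is a contraction of $B$. Its fixed point $u$, which is real if $f$ is real, satisfies
$$\|u\|_S\le2\delta,\qquad \|u\|_Z\le cK+\delta/2<2cK .$$

### Continuity, scattering and dependence on the data

Since $[u^{k+1}]_N<\infty$, Lemma 3 shows that $U(-t)u(t)$ is continuous in $\dot H^s$ and has limits $f_\pm$ at the ends of $I$. This proves parts 1 and 2.

For part 3, (6) and (8) give
$$\|u-\tilde u\|_Z\le c\|f-\tilde f\|_{\dot H^s}+\tfrac14\|u-\tilde u\|_Z ,$$
and the last term can be absorbed.

### Uniqueness

Let $v\in S$ solve (1), with $D^sv\in W$. We first check that $\Delta_hv\in W$ for every $h$. For $s=0$ this is the hypothesis.

For $s>0$, the kernel $\kappa=\Delta_hR_s$ is in $L^1(\mathbb R)$, since it is locally integrable and $O(|x|^{s-2})$ at infinity. For almost every $t$ and every Schwartz function $\varphi(x)$,
$$\varphi*\kappa*D^sv=(\kappa*D^s\varphi)*v=\varphi*\Delta_hv .$$
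So $\Delta_hv=\kappa*D^sv$, which lies in $W$ by Minkowski.

Now suppose that, on an interval $J\subset I$, $v$ solves (1) with some base point and datum $g\in\dot H^s$, and that $\|v\|_{S(J)}^k\le\varepsilon$. By (3) and (5),
$$\|\Delta_hv\|_{W(J)}\le c\|\Delta_hg\|_2+c(k+1)\varepsilon\|\Delta_hv\|_{W(J)} .$$
The last term is finite and $c(k+1)\varepsilon\le\frac12$. Absorbing it and integrating in $h$, we get
$$[v]_{W(J)}\le2c\|g\|_{\dot H^s}. \tag{9}$$

Put $K'=2cK$ and $\delta'=\delta(K')$, so that $(\delta')^k\le\varepsilon$. By dominated convergence, we can cut $I$ into finitely many intervals on which $u$ and $v$ have $S$-norm at most $\delta'$, with $t_0$ among the endpoints.

Moving outward from $t_0$, it suffices to treat one such interval $J$ on which $u$ and $v$ solve (1) with the same base point and the same datum. This datum has norm at most $K'$, by part 1. By (9), both solutions lie in the ball $B$ defined with $J,K',\delta'$. Estimate (8) does not involve the datum, so it applies and gives $\|u-v\|_*\le\frac14\|u-v\|_*$ on $J$. Hence $u=v$. ∎

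## 5. Consequences

**Small data.** Take $K=\delta=\varepsilon^{1/k}$. By (6), every $f$ with $\|f\|_{\dot H^s}\le\delta/c$ has a global solution that scatters in both time directions.

**Local well-posedness** [FP, Theorem 1.3]. Given $f\in\dot H^s$, let $K=\|f\|_{\dot H^s}+1$. By Lemma 1 and dominated convergence, $\|Uf\|_{S([-T,T])}<\delta(K)$ for small $T$. By (6), the hypotheses of the theorem then hold on a neighbourhood of $f$. Taking $t_0=0$ gives existence, uniqueness and Lipschitz dependence on $[-T,T]$.

**The wave operator** [FP, Theorem 1.6]. With the same $K$, we have $\|Uf\|_{S([T,\infty))}<\delta(K)$ for large $T$. Take $I=[T,\infty)$ and $t_0=\infty$. The resulting solution satisfies $\|u(t)-U(t)f\|_{\dot H^s}\to0$ as $t\to\infty$. Any solution on $I$ with this limit satisfies (1) with $t_0=\infty$, so part 4 gives uniqueness.

**The blow-up criterion** (first assertion of [FP, Theorem 1.4]). Suppose that the maximal existence time $T^*$ is finite and $\|u\|_{S([0,T^*))}<\infty$. Choose $J=[t_1,T^*)$ with $\|u\|_{S(J)}^k\le\varepsilon$. Estimate (9) on $[t_1,T]$, with $T\uparrow T^*$, gives $[u]_{W(J)}<\infty$. By (4) and Lemma 3, $u$ has finite $Z$-norm on $J$, and $u(t)$ converges in $\dot H^s$ as $t\uparrow T^*$. The local theory then extends $u$ past $T^*$, a contradiction. Hence $T^*<\infty$ forces $\|u\|_{S([0,T^*))}=\infty$.

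The second assertion of [FP, Theorem 1.4], on blow-up of a diagonal Strichartz norm, is separate from the main theorem and is not reproved here.
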